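\documentclass[12pt]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\newcommand{\Gm}{{\mathbb G}_m}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fo}{{\mathfrak o}}
\newcommand{\fr}{{\mathfrak r}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title[Equivariant Levi reductions over an arbitrary base]{On the
equivariant Levi reductions of a principal bundle over an arbitrary base}
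\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $M$ be a scheme with an action of a group $\Gamma$, and let $R$ be the
ring of invariant functions on $M$. Let $E$ be a $\Gamma$--equivariant
principal $G$--bundle over $M$, where $G$ is a quasi-split reductive group
over $R$. We prove that if $R$ is henselian local, then $E$ has a smallest
equivariant Levi reduction, unique up to equivariant automorphisms and
conjugation. No ground field is needed, the residue field is arbitrary, and
$M$ is subject to no properness or finiteness condition. We show that the
henselian condition is necessary, and we determine all reductive groups for
which the statement holds. We also prove the conjugacy of maximal split tori
in every flat affine finitely presented group scheme over a quasi-compact
algebraic stack whose ring of functions is henselian local.
\end{abstract}

\maketitle

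\section{Introduction}

A vector bundle over a projective variety has an essentially unique
decomposition into indecomposable summands \cite{At}. For a principal bundle
with reductive structure group, the role of a decomposition is played by a
reduction to a Levi subgroup. Over an irreducible projective variety defined
over an algebraically closed field of characteristic zero, there is an
essentially unique minimal Levi reduction \cite{BBN1}. Biswas and Parameswaran
proved this for bundles equivariant under an arbitrary group $\Gamma$
\cite[Theorem 4.1]{BP}. The non-equivariant theorem was extended to all
algebraically closed fields in \cite{BBN2} and \cite{BBNP}.

More is known in characteristic zero. Bogomolov proved a uniqueness theorem for
minimal reductions to arbitrary reductive subgroups \cite[Theorem 2.1]{Bo}.
O'Sullivan \cite{OS} proved such a theorem over any field of characteristic
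zero, including the equivariant case, with projectivity replaced by the
condition that the ring of global functions be henselian local; see also
\cite{BO}. His method depends on the semisimplicity of the representations of
reductive groups.

We show here that for Levi reductions the henselian condition suffices in every
characteristic, mixed characteristic included, and that it cannot be weakened.

Let $X$ be an algebraic stack in the sense of \cite{St}, and set
$R=H^0(X,\cO_X)$. The equivariant situation is the case $X=[M/\Gamma]$, where
$M$ is any scheme and $\Gamma$ is any group acting on it. Then
$R=H^0(M,\cO_M)^\Gamma$, and bundles, reductions and automorphisms over $X$ are
the $\Gamma$--equivariant ones over $M$. Let $G$ be a reductive group scheme
over $R$ (with connected fibers), and let $E$ be a principal $G$--bundle over
$X$. As in \cite{BP}, a Levi subgroup of $G$ is the centralizer of a split
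torus.

Assume that $R$ is henselian local, and that either $G$ is quasi-split or $E$
has an $R$--point. In Theorem \ref{main} we prove that $E$ has a reduction
$E_0$ to a Levi subgroup $H_0$ with the following properties:
\begin{enumerate}
\item for every reduction $E_H$ to a Levi subgroup $H$, there are
$\tau\in\Aut(E)$ and $g\in G(R)$ with $g^{-1}H_0g\subset H$ and
$\tau(E_0)g\subset E_H$;
\item these inclusions are equalities if $E_H$ cannot be reduced to a smaller
Levi subgroup;
\item the reductions to a given Levi subgroup form finitely many
$\Aut(E)$--orbits, which are classified by cocharacters of the center of $H_0$.
\end{enumerate}
The theorem of \cite{BP} is the case where $M$ is a projective variety and $R$
is an algebraically closed field of characteristic zero (see Example
\ref{weyl} for a small correction to it). When $R\supset\mathbb Q$, the result
is essentially contained in \cite{OS}. The new cases are those of positive
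residue characteristic.

The hypotheses are sharp in two respects. If $\Spec R$ is connected and (1)
holds for all equivariant $\GL_n$--bundles over $\Spec R$, then $R$ is
henselian local (Proposition \ref{conv}). If $R$ is henselian local, then (1)
holds for all $X$ and $E$ exactly when the adjoint group of $G$ is the product
of a quasi-split group and an anisotropic group (Proposition \ref{groups}).

Following \cite{BP}, we obtain $E_0$ from a maximal split torus of
automorphisms of $E$. The difficulty is the conjugacy of these tori, since
$\Aut(E)$ is no longer an algebraic group. Conjugacy is classical for smooth
affine groups over a field \cite[Theorem C.2.3]{CGP} and for reductive groups
over a local ring \cite[XXVI, 6.16]{SGA}. For smooth affine groups over a
henselian local ring it follows by lifting from the residue field; compare
\cite[Proposition 3.18]{Zi}. In our situation, however, automorphisms of the
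special fiber need not lift. Theorem \ref{tori} gives conjugacy for the adjoint
bundle of $E$. It also gives conjugacy for every flat affine finitely presented
group scheme over $X$, provided $X$ is quasi-compact. The idea is to work in
the universal group generated by two cocharacters, which is formally smooth
when $R$ is artinian.

\section{Modules with two gradings}

Let $R$ be a local ring with maximal ideal $\fm$ and residue field $k$. A
\emph{doubly graded module} is an $R$--module with two $\mathbb Z$--gradings,
between which no compatibility is required. We write $e_i$ and $f_j$ for the
projectors of the two gradings, and
$$
\lambda(s)=\sum_i s^ie_i,\qquad \mu(t)=\sum_j t^jf_j
$$
for the corresponding actions of $\Gm$. Morphisms preserve both gradings.
Tensor products carry the total gradings, and $R$ is placed in degree zero.
``Finite'' and ``free'' refer to the underlying $R$--module.

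Let $B$ be the free associative $R$--algebra on the symbols $e_i$ and $f_j$. It
acts on every doubly graded module, and morphisms are $B$--linear. A
\emph{word} is a product
\begin{equation}\label{word}
w=\lambda(s_1)\mu(t_1)\cdots\lambda(s_n)\mu(t_n).
\end{equation}
On a finite module $N$, a word is a Laurent polynomial in its parameters, and
the coefficients of all words span the image of $B$ in $\End(N)$. An
endomorphism $u$ of $N$ is \emph{positive} (respectively, \emph{negative}) if
$u-1$ strictly raises (respectively, lowers) the degree for the second grading.
Such a $u$ is invertible, and $u^{-1}$ is a polynomial in $u$.

We will make the two gradings commute in a way that respects tensor products.
This requires three lemmas.

\begin{lemma}\label{free}
Every finite doubly graded module $N$ is a quotient of a finite free one.
\end{lemma}

\begin{proof}
Set $n=\dim_k N\otimes k$. Minimal systems of homogeneous generators give
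surjections $\pi,\pi':R^n\to N$ and two gradings of $R^n$, such that $\pi$
preserves the first grading and $\pi'$ the second. Write $\pi'=\pi h$. The
endomorphism $h$ is invertible modulo $\fm$, hence invertible. After the second
grading of $R^n$ is transported by $h$, the map $\pi$ preserves both gradings.
\end{proof}

For a cocharacter $\mu$ of a smooth affine $k$--group $H$, let $Z$ be its
centralizer. Let $U^+$ (respectively, $U^-$) be the subgroup of those $h$ for
which $\mu(t)h\mu(t)^{-1}$ tends to $1$ as $t\to0$ (respectively, $t\to\infty$).

\begin{lemma}\label{field}
Let $\lambda$ and $\mu$ be cocharacters of a smooth affine $k$--group $H$. There
is $u\in U^+(k)U^-(k)U^+(k)$ such that $\lambda$ commutes with $u\mu u^{-1}$.
\end{lemma}

\begin{proof}
We may assume that $H$ is connected. Its maximal split tori are conjugate under
$H(k)$ \cite[Theorem C.2.3]{CGP}, so $\lambda$ commutes with $h\mu h^{-1}$ for
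some $h\in H(k)$. We use the following facts from \cite[2.1.8--2.1.12]{CGP}.
The varieties $U^\pm$ are affine spaces. Multiplication identifies
$U^-\times U^+\times Z$ with an open subset $\Omega\subset H$, which is all of
$H$ if $H$ is solvable. The three subgroups are compatible with surjective
homomorphisms. The same facts hold for any action of $\Gm$ by automorphisms.

It suffices to find $v\in U^+(k)$ with $v^{-1}h\in\Omega$. For reductive $H$
this is \cite[XXVI, 5.2]{SGA}. Suppose that $k$ is finite or algebraically
closed. The facts above, applied to the unipotent radical $R_uH$, show that
$\Omega$ is the inverse image of the corresponding subset of $H/R_uH$. They
also show that $U^+$ maps onto its counterpart in $H/R_uH$ with smooth
connected kernel. This map is therefore onto on $k$--points, by Lang's theorem
in the finite case, and so $v$ exists. For any infinite $k$, it follows that
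$\{v\in U^+\mid v^{-1}h\in\Omega\}$ is a nonempty open subset of an affine
space. Hence it has a $k$--point.
\end{proof}

Assume now that $R$ is artinian. For an $R$--algebra $R'$, let $\Pi(R')$ be the
group of tensor automorphisms of the functor $N\mapsto N\otimes_RR'$ on finite
doubly graded $R$--modules. The two gradings define cocharacters $\lambda$ and
$\mu$ of $\Pi$.

\begin{lemma}\label{univ}
The functor $\Pi$ is an affine group scheme, formally smooth over $R$, and
$\Pi_k$ is a filtered inverse limit of smooth affine quotient groups.
\end{lemma}

\begin{proof}
Let $I$ range over the annihilators in $B$ of finite doubly graded modules.
These ideals form a directed system. Each $B/I$ is itself a finite doubly
graded module under left multiplication. For an $R$--module $Q$, set
$$
\cC(Q)=\varinjlim_I\Hom_R(B/I,Q)\subset\Hom_R(B,Q),\qquad \cC=\cC(R).
$$
This functor is left exact and commutes with direct sums. To see that it is
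right exact, take a surjection $Q'\to Q$ and a linear map $\varphi:B/I\to Q$.
Choose a surjection $\pi:N\to B/I$ as in Lemma \ref{free}, an element
$x\in\pi^{-1}(1)$, and a lift $\xi:N\to Q'$ of $\varphi\pi$. Then
$b\mapsto\xi(bx)$ belongs to $\cC(Q')$ and lifts $\varphi$. Consequently
$\cC(Q)=\cC\otimes_RQ$, and $\cC$ is flat over $R$.

The same argument shows that every element of $\cC$ is a matrix coefficient
$c_{\xi,x}:b\mapsto\xi(bx)$ of a finite free module. Evaluation on words gives
an injection
\begin{equation}\label{emb}
\cC(Q)\hookrightarrow\prod_nQ[s_1^{\pm1},t_1^{\pm1},\dots,s_n^{\pm1},t_n^{\pm1}].
\end{equation}
For $Q=R$ its image is a subalgebra, since
$c_{\xi,x}c_{\xi',x'}=c_{\xi\otimes\xi',x\otimes x'}$.

A natural endomorphism $a$ of $N\mapsto N\otimes R'$ is determined by its values
on the elements $1\in B/I$. Thus the natural endomorphisms form
$\varprojlim_I(B/I\otimes R')$. The obvious map from this limit to
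$\Hom_R(\cC,R')$ is bijective: its inverse is evaluation on the tautological
elements of $\cC(B/I)=\cC\otimes B/I$. The functional attached to $a$ is
$c_{\xi,x}\mapsto\xi(ax)$. It is an algebra homomorphism if and only if $a$
respects the unit object and tensor products of free modules, and hence, by
Lemma \ref{free}, all tensor products. Such an $a$ is invertible on free
modules, since these have duals. It is therefore surjective, and so bijective,
on every $N\otimes R'$. This proves that $\Pi=\Spec\cC$.

By \eqref{emb} with $Q=k$, the algebra $\cC\otimes k$ is geometrically reduced.
It is the filtered union of its finitely generated Hopf subalgebras, which are
therefore smooth. In particular its naive cotangent complex has $H_1=0$. Its
module of differentials is free by translation invariance. So $\cC\otimes k$ is
formally smooth over $k$ \cite[Tag 031J]{St}. As $\cC$ is flat and $\fm$ is
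nilpotent, $\cC$ is formally smooth over $R$ \cite[Tag 031L]{St}.
\end{proof}

\begin{proposition}\label{core}
Let $R$ be a henselian local ring and $N$ a finite doubly graded $R$--module.
There are $b_1,b_2,b_3\in B$ such that:
\begin{enumerate}
\item each $b_r$ acts as $1$ on $R$, and $b_r(x\otimes y)=b_rx\otimes b_ry$ for
all $x,y\in N$;
\item on $N$, the elements $b_1$ and $b_3$ are positive and $b_2$ is negative;
\item on $N$, the action $\lambda$ commutes with $b\mu b^{-1}$, where
$b=b_1b_2b_3$.
\end{enumerate}
\end{proposition}

\begin{proof}
The conditions pass to quotients, so we may assume that $N$ is free. The
matrices of the projectors are defined over a finitely generated subring of
$R$. The henselization of this subring at the prime below $\fm$ maps to $R$,
and we may replace $R$ by it.

Choose finitely many monomials spanning the image of $B$ in
$\End(R\oplus N\oplus N^{\otimes2})$, and write the $b_r$ as linear combinations
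of them with unknown coefficients. Conditions (1)--(3) become a finite system
of polynomial equations. Its solvability in an $R$--algebra $R'$ is equivalent
to the assertion for $N\otimes R'$ over $R'$. The strong approximation theorem
says that such a system has a solution in our ring $R$ if it has one in
$R/\fm^n$ for every $n$ (\cite{Ar}, \cite{PP}; see also \cite{Ron}). We may
therefore assume that $R$ is artinian.

Write $\Pi_k=\varprojlim H_\alpha$ as in Lemma \ref{univ}. For every $\alpha$,
choose a product $u_{1\alpha}u_{2\alpha}u_{3\alpha}$ in $H_\alpha(k)$ as in
Lemma \ref{field}. These choices need not be compatible, so we take an
ultrafilter on the index set containing all the sets
$\{\alpha\mid\alpha\geq\beta\}$. Let $R^*$ and $k^*$ be the ultrapowers of $R$
and $k$. Then $R^*$ is local, its maximal ideal $\fm^*$ is nilpotent, and its
residue field is $k^*$. It is enough to solve our finite system in $R^*$.

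The formula $\varphi\mapsto(\varphi(u_{r\alpha}))_\alpha$ defines points
$u_r\in\Pi(k^*)$. They satisfy every equation that the $u_{r\alpha}$ satisfy
for all large $\alpha$. So $u_1,u_3$ are positive and $u_2$ is negative on all
finite modules, and $\lambda$ commutes with $u\mu u^{-1}$, where $u=u_1u_2u_3$.

We claim that a homomorphism from a split torus $T$ to $\Pi$ over $k^*$ lifts to
$R^*$, and that two lifts are conjugate by an element reducing to $1$. The
argument is that of \cite[IX, \S3]{SGA}. Lift successively through the quotients
$J=(\fm^*)^i/(\fm^*)^{i+1}$. At each step there is a lift as a morphism of
schemes, by formal smoothness. The obstructions to making it a homomorphism,
and to conjugating two homomorphic lifts, lie in $H^2$ and $H^1$ of the
Hochschild complex with terms $\Hom_{k^*}(\omega,J\otimes k^*[T^n])$. Here
$\omega$ is the cotangent space of $\Pi_{k^*}$ at $1$. Since $\omega$ is a
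direct sum of characters of $T$, this complex is a product of Hochschild
complexes of rational $T$--modules. It is thus acyclic in positive degrees,
which proves the claim.

Lift the homomorphism $(\lambda,u\mu u^{-1})$ from $\Gm^2$, and conjugate the
lift so that its first component is $\lambda$. Its second component is a lift
of $u\mu u^{-1}$. Lifting $u$ and applying the claim once more, we obtain
$g\in\Pi(R^*)$, reducing to $u$, such that $\lambda$ commutes with
$g\mu g^{-1}$.

It remains to factor $g$. Suppose that $a\in\Pi(R^*)$ reduces to a negative
element times a positive element. On each $N'\otimes R^*$, the compression of
$a$ to the part of $\mu$--degree at least $j$ is invertible modulo $\fm^*$,
hence invertible. Block Gaussian elimination gives a unique factorization
$a=a^-a^+z$, with $a^-$ negative, $a^+$ positive and $z$ commuting with $\mu$.
By uniqueness the factors respect tensor products. They are also natural in
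$N'$. Indeed, set $p=a^+z$. For a morphism $\varphi$ we have
$(a^-)^{-1}\varphi a^-=p\varphi p^{-1}$. The left side is $\varphi$ plus terms
of negative degree, while the right side has no terms of negative degree. So
$\varphi$ commutes with $a^-$ and $p$, and hence with the degree zero part $z$
of $p$. Therefore $a^-,a^+,z\in\Pi(R^*)$.

Let $v_1$ be the positive factor of any lift of $u_1$; it is again a lift of
$u_1$. Then $v_1^{-1}g$ reduces to $u_2u_3$, so it factors as $v_2v_3z$. Thus
$v_1v_2v_3$ and $g$ conjugate $\mu$ to the same cocharacter. The components of
$v_1,v_2,v_3$ in $B/I\otimes R^*$, where $I$ is the annihilator of
$R\oplus N\oplus N^{\otimes2}$, solve the system in $R^*$.
\end{proof}

\section{Split tori in a group scheme over a stack}

Let $X$ be an algebraic stack such that $R=H^0(X,\cO_X)$ is henselian local. In
particular, $X$ is nonempty and connected. A \emph{chart} is a smooth morphism
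$\Spec S\to X$. Let $\cG$ be an affine group scheme of finite presentation over
$X$. In this section we assume that one of the following holds:
\begin{enumerate}
\item[(a)] $\cG$ is a closed subgroup of $\GL(V)$ for a vector bundle $V$, and on
a covering by charts trivializing $V$ it is defined by equations of bounded
degree in the matrix entries and $\det^{-1}$;
\item[(b)] $X$ is quasi-compact and $\cG$ is flat over $X$;
\item[(c)] $R$ is noetherian and $X$ is proper over $R$.
\end{enumerate}

Fix cocharacters $\lambda,\mu:\Gm\times X\to\cG$. The words \eqref{word} can now
be evaluated in $\cG$. Our first lemma is needed only in case (b).

\begin{lemma}\label{eigen}
Assume {\rm (b)}. Let $x:\Spec K\to X$ be a point with $K$ algebraically closed,
and let $\fo$ be a valuation ring of $K$ containing the image of $R$. Then, on
every finite dimensional representation of $\cG_x$, the eigenvalues of every
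element of $B$ lie in $\fo$.
\end{lemma}

\begin{proof}
The residue field of $\fo$ is infinite. By interpolation, an element of $B$
therefore acts as an $\fo$--linear combination of words with parameters in
$\fo^\times$. Amitsur's formula \cite{Am} expresses the coefficients of the
characteristic polynomial of $\sum c_iw_i$ as integral polynomials in the $c_i$
and in the coefficients of the characteristic polynomials of products of the
$w_i$. So it is enough to treat one word $w\in\cG_x(K)$ with parameters in
$\fo^\times$.

The completed local ring of $\cG_x$ at $1$ has the form
\begin{equation}\label{loc}
K[[\xi_1,\dots,\xi_l,y_1,\dots,y_m]]/\fr,\qquad
\fr=(y_1^{q_1},\dots,y_m^{q_m}),
\end{equation}
where the $q_j>1$ are powers of the characteristic, and $m=0$ in characteristic
zero \cite[III, \S3, no.~6]{DG}. Thus $\cG\to X$ is flat with local complete
intersection fibers. On a chart, the restriction $\ell$ of its naive cotangent
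complex to the identity section is a complex of finite projective modules in
degrees $-1$ and $0$. It is functorial up to homotopy and commutes with base
change. For a point $g$ of $\cG$, let $\theta_g$ be the endomorphism of $\ell$
induced by conjugation by $g$, and consider the power series
$$
P_g(z)=\det(1-z\theta_g\mid\ell^0)\big/\det(1-z\theta_g\mid\ell^{-1}).
$$
It is the determinant of an automorphism of a perfect complex, so it does not
depend on any choices \cite{KM}. For the word \eqref{word} with indeterminate
parameters, its coefficients are functions on $X\times\Gm^{2n}$, that is,
Laurent polynomials over $R$. Specializing, we obtain
\begin{equation}\label{integral}
P_w(z)\in1+z\fo[[z]].
\end{equation}

We compute $P_w$ from \eqref{loc}. At $x$, the space $H^0(\ell)$ has basis
$\xi_i,y_j$, and $H^{-1}(\ell)=\fr/(\xi,y)\fr$ has basis $y_j^{q_j}$. Lift
conjugation by $w$ to an automorphism $\theta$ of the power series ring. Since
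$\theta(y_i)^{q_i}\in\fr$, the linear part of $\theta(y_i)$ involves only the
$y_j$ with $q_j\leq q_i$. The class of $\theta(y_i)^{q_i}$ in $H^{-1}(\ell)$
involves only the $y_j^{q_j}$ with $q_j\geq q_i$. When $q_j=q_i$, the second
coefficient is the $q_i$--th power of the first. Comparing the diagonal blocks
of these two block triangular matrices gives
\begin{equation}\label{factor}
P_w(z)=\det(1-z\theta\mid\omega)\prod_{j=1}^m
\frac{1-z\gamma_j}{1-z\gamma_j^{q_j}}.
\end{equation}
Here $\omega$ is the cotangent space of $(\cG_x)_{\rm red}$ at $1$, and the
$\gamma_j$ are eigenvalues of $\theta$ on $H^0(\ell)$.

Let $H\subset(\cG_x)_{\rm red}$ be the smooth connected subgroup generated by
$\lambda$ and $\mu$. Let $T\subset H$ be a maximal torus containing the
semisimple part $w_s$ of $w$, and let $\Sigma\subset K^\times$ be the group of
values at $w_s$ of the characters of $T$. The eigenvalues of $w$ in all
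representations belong to $\Sigma$. So we must prove that $\Sigma\subset\fo$.

Suppose not. The character group of $T$ is rationally spanned by the characters
of $H$ and the roots of $H/R_uH$. The characters of $H$ take values in
$\fo^\times$ at $w$, and the roots occur in opposite pairs. Hence some root
takes a value outside $\fo$ at $w_s$. Let $a$ be a value of a root at $w_s$ with
smallest valuation. Then $a\notin\fo$, the element $a$ is an eigenvalue of
$\theta$ on $\omega$, and $\Sigma$ consists of units of the valuation ring
$\fo[a]$.

Let $K'$ be the residue field of $\fo[a]$, and denote images in $K'$ by bars.
The valuation ring $\bar\fo$ satisfies $K'=\bar\fo[\bar a]$. So the radical of
$(\bar a^{-1})$ is its smallest nonzero prime ideal. Localization at this prime
defines a real absolute value on $K'$ which is at most $1$ on $\bar\fo$ and
satisfies $|\bar a|>1$. By \eqref{integral}, the rational function $\bar P_w$
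has no zeros or poles in the disc $|z|<1$. Now count them using \eqref{factor}.
Each quotient in the product has equally many zeros and poles in the disc,
while the first factor vanishes at $\bar a^{-1}$. This is a contradiction.
\end{proof}

On a chart $\Spec S$, write $\cG_S=\Spec\cA$, and let $\varepsilon:\cA\to S$ be
the counit. Right translation, $(g\varphi)(y)=\varphi(yg)$, by $\lambda$ and
$\mu$ makes $\cA$ a doubly graded $R$--module. The action of $B$ is
$S$--linear, and the unit and the multiplication of $\cA$ are morphisms. Once
generators of the $S$--algebra $\cA$ are chosen, $\cA_{\leq d}$ denotes the
$S$--span of the monomials of degree at most $d$ in them.

\begin{lemma}\label{bounded}
There are a finite doubly graded $R$--module $N$, an integer $d_0\geq1$, and a
covering of $X$ by charts, on each of which $\cA$ has finitely many generators
$x_j$ such that:
\begin{enumerate}
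\item the $S$--span $F$ of the $x_j$ is a sum of images of morphisms $N\to\cA$,
and in particular is stable under $B$;
\item the ideal of relations among the $x_j$ is generated in degree at most
$d_0$;
\item the functions $x_j(yy')$ and $x_j(y'^{-1}yy')$ of $(y,y')$ come from
$\cA\otimes_S\cA_{\leq d_0}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use Shirshov's theorem \cite[\S4.2]{Row}: a finitely generated $R$--algebra
which satisfies a monic polynomial identity, and whose elements are all
integral over $R$, is a finite $R$--module. Recall that matrices of a fixed size
over commutative rings satisfy such an identity, namely a standard identity.

In case (a), take the matrix entries and $\det^{-1}$ as generators. Then (2) and
(3) hold for some $d_0$. Set $V'=V\oplus(\det V)^{-1}$, and let $N$ be the image
of $B$ in $\End(V')$. As $X$ is connected, only finitely many projectors are
nonzero on $V'$. Each element of $N$ satisfies its characteristic polynomial,
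whose coefficients lie in $R$. So $N$ is finite by Shirshov's theorem. The
module $F$ is a quotient of a sum of copies of $V'_S$, so the action of $B$ on
$F$ factors through $N$. Each element of $F$ is then the image of $1$ under a
morphism $N\to F$, which gives (1).

In cases (b) and (c) one chart suffices, so only (1) needs proof.

In case (b), the group $\cG_S$ comes from a flat affine group of finite type
over a noetherian subring of $S$. Its regular representation is the union of
its finite subcomodules \cite[\S1.5]{Se}. By base change we obtain a
$\cG_S$--module $\widetilde F$, finite over $S$, and an equivariant map
$\widetilde F\to\cA$ whose image $F$ generates $\cA$. Let $N$ be the image of
$B$ in $\End_S(\widetilde F)$. It is a finitely generated $R$--algebra and a
subquotient of a matrix algebra over $S$. It suffices to show that each
$a\in N$ is integral over $R$.

If $a$ is not integral, the valuative criterion for integrality gives a
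homomorphism from the commutative ring $S[a]\subset\End_S(\widetilde F)$ to an
algebraically closed field $K$, and a valuation ring of $K$ containing the image
of $R$ but not that of $a$. Since $\widetilde F$ is a finite faithful
$S[a]$--module, $\widetilde F\otimes_{S[a]}K\neq0$. So the image of $a$ is an
eigenvalue of $a$ on $\widetilde F\otimes_SK$. This contradicts Lemma
\ref{eigen}.

In case (c), choose a coherent subsheaf ${\mathcal F}_0$ generating the
$\cO_X$--algebra $\cO_\cG$ \cite[15.4]{LM}, and set
${\mathcal F}=B{\mathcal F}_0$. If $\varphi(yy')=\sum c_i(y)a_i(y')$ on a chart,
then $B\varphi\subset\sum Sc_i$. So ${\mathcal F}$ is coherent, and
$\End({\mathcal F})$ is finite over $R$ by properness \cite{Ol}. Take for $N$ the
image of $B$ in it.
\end{proof}

A \emph{split torus} of $\cG$ is a closed subgroup isomorphic to
$\Gm^r\times X$. The image of any homomorphism $\Gm^r\times X\to\cG$ is a split
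torus, by \cite[IX, 6.8]{SGA} and the connectedness of $X$. The ranks are
bounded by the dimension of one fiber, so every split torus lies in a maximal
one.

\begin{theorem}\label{tori}
Assume that $H^0(X,\cO_X)$ is henselian local and that {\rm (a)}, {\rm (b)} or
{\rm (c)} holds. For any two cocharacters $\lambda$ and $\mu$ of $\cG$, there is
$g\in\cG(X)$ such that $\lambda$ commutes with $g\mu g^{-1}$. Any two maximal
split tori of $\cG$ are conjugate under $\cG(X)$.
\end{theorem}

\begin{proof}
Take $N$, $d_0$ and the charts from Lemma \ref{bounded}. Let $m\geq1$ bound the
absolute values of the $\mu$--degrees occurring in $N$, and set $n=md_0$ and
$d=nd_0$. Apply Proposition \ref{core} to $\bigoplus_{i=1}^dN^{\otimes i}$ to
obtain $b_1,b_2,b_3$.

We first work on one chart. By Lemma \ref{bounded}(1), we have $b_r(1)=1$ and
$$
b_r(\varphi_1\cdots\varphi_i)=b_r(\varphi_1)\cdots b_r(\varphi_i)
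\qquad(\varphi_1,\dots,\varphi_i\in F,\ i\leq d).
$$
Thus the elements $\varepsilon(b_rx_j)$ of $S$ satisfy the defining relations of
$\cA$. They give a point $g_r\in\cG(S)$ with
\begin{equation}\label{point}
\varphi(g_r)=\varepsilon(b_r\varphi)\qquad(\varphi\in\cA_{\leq d}).
\end{equation}
If $\varphi(yy')=\sum c_i(y)a_i(y')$, then $b\varphi=\sum\varepsilon(ba_i)c_i$
for all $b\in B$, as one sees by comparing coefficients of words. By
\eqref{point} and Lemma \ref{bounded}(3), right translation by $g_r$ therefore
acts on $F$ as $b_r$. Since $F$ generates $\cA$, the cocharacter $\lambda$
commutes with $g\mu g^{-1}$, where $g=g_1g_2g_3$. For the same reason,
$\mu(t)g_r\mu(t)^{-1}$ tends to $1$ as $t\to0$ for $r=1,3$, and as $t\to\infty$
for $r=2$.

We now show that the $g_r$ descend to $X$. Let $\fa=\ker\varepsilon$.
Conjugation by $\lambda$ and $\mu$ makes $J=\cA/\fa^{n+1}$ doubly graded, and
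this structure does not depend on the generators. The module $J$ is spanned by
$\cA_{\leq n}$. For $\varphi\in\cA_{\leq n}$ we can write
$\varphi(y'^{-1}yy')=\sum c_i(y)a_i(y')$ with $a_i\in\cA_{\leq d}$. In $J$, the
element $b_r$ sends $\varphi$ to
$\sum\varepsilon(b_ra_i)c_i=\sum a_i(g_r)c_i$. So conjugation by $g_r$ acts on
$J$ as $b_r$.

Let $\Spec S'$ map to the fiber product of two of our charts over $X$. Let
$g_r',g_r''\in\cG(S')$ be the two resulting points, and set
$h=(g_r')^{-1}g_r''$. Then $h$ acts trivially on $J\otimes_SS'$. Hence it
commutes with $\mu(t)$ modulo $(t-1)^{n+1}$. For $r=1,3$, the expression
$x_j(\mu(t)h\mu(t)^{-1})$ is a polynomial in $t$ with constant term
$\varepsilon(x_j)$. Its degree is at most $md_0=n$ by Lemma \ref{bounded}(3).
It is congruent to $x_j(h)$ modulo $(t-1)^{n+1}$, so it is constant. Therefore
$h=1$. For $r=2$, replace $t$ by $t^{-1}$. Thus $g\in\cG(X)$, which proves the
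first assertion.

Let $T_1$ and $T_2$ be maximal split tori. On a chart, the centralizer of $T_i$
is defined by the vanishing of the components of nonzero weight, under
conjugation by $T_i$, of a set of generators. Only finitely many weights occur:
in case (a) they are differences of weights of $V$, and otherwise we use one
chart. So there are cocharacters $\lambda$ of $T_1$ and $\mu$ of $T_2$ having
the same centralizers as these tori. For $g$ as above, $T_1$ commutes with
$g\mu g^{-1}$, and hence with $gT_2g^{-1}$. The image of
$T_1\times gT_2g^{-1}$ is a split torus containing both factors. By maximality,
$T_1=gT_2g^{-1}$.
\end{proof}

We do not know whether Theorem \ref{tori} holds for all affine finitely
presented $\cG$. Case (a) suffices for the rest of the paper.

\section{The smallest Levi reduction}

Let $X$ and $R$ be as in the previous section. Let $G$ be a reductive group
scheme over $R$, and let $E$ be a principal $G$--bundle over $X$. Write $\Ad(E)$
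for its group scheme of automorphisms, so that $\Aut(E)=\Ad(E)(X)$.

Since $R$ is henselian, $G$ splits over a finite \'etale extension. Restriction
of scalars of a faithful representation then gives a closed embedding
$G\subset\GL_{n,R}$. Let $V$ be the associated vector bundle. On charts
trivializing $E$, the subgroup $\Ad(E)\subset\GL(V)$ is defined by the equations
of $G$. So $\Ad(E)$ satisfies (a).

For a split torus $T$ and homomorphisms $\iota:T\to\Ad(E)$ over $X$ and
$\rho:T\to G$ over $R$, consider the closed substack
$$
E(\iota,\rho)=\{z\in E\mid\iota(t)(z)=z\rho(t)\text{ for all points $t$ of $T$}\}.
$$
This is the construction of \cite[\S3]{BP}, with the whole torus in place of a
generator. We call $\rho$ a \emph{type} of $\iota$ if $E(\iota,\rho)$ has
sections on a covering of $X$ by charts. In that case it is a reduction of $E$
to the centralizer $Z_G(\rho)$. For $\tau\in\Aut(E)$ and $g\in G(R)$ we have
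\begin{equation}\label{transport}
\tau(E(\iota,\rho))g=E(\tau\iota\tau^{-1},g^{-1}\rho g).
\end{equation}

Every Levi subgroup $H$ is the centralizer of a cocharacter $\nu$ of $G$. Right
translation by $\nu$ on a reduction $E_H$ extends to a unique cocharacter $\eta$
of $\Ad(E)$. It follows that $\eta\mapsto E(\eta,\nu)$ is a bijection from the
cocharacters of type $\nu$ to the reductions to $H$. The centralizer of $\eta$
is $\Ad(E(\eta,\nu))$.

\begin{lemma}\label{types}
Any two types of a cocharacter of $\Ad(E)$ are conjugate under $G(R)$. If $G$ is
quasi-split, or if $E\to\Spec R$ has a section, then every homomorphism $\iota$
from a split torus $T$ to $\Ad(E)$ has a type.
\end{lemma}

\begin{proof}
Choose a maximal torus $C\subset G$, a finite local Galois extension $R'/R$
splitting it, and a system of positive roots. If $G$ is quasi-split, choose
these so that the positive roots are stable under the Galois group. Order the
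character group of $T$ lexicographically. Call $\rho:T\to C_{R'}$ dominant if
$\alpha\circ\rho\geq0$ for all positive roots $\alpha$. Each orbit of the Weyl
group contains exactly one dominant homomorphism.

Over any $R'$--scheme, a homomorphism $T\to G$ is \'etale locally conjugate into
$C$. Indeed, it factors through every maximal torus of its reductive
centralizer, and maximal tori exist and are conjugate \'etale locally. Two
homomorphisms into $C$ which are conjugate in a geometric fiber are conjugate
under the Weyl group. Hence, locally on $X_{R'}$, the homomorphism $\iota$ has a
unique dominant representative. The stack $X_{R'}$ is connected, since its ring
of functions is $R'$. So this representative is a single homomorphism
$\rho':T\to C_{R'}$.

In the quasi-split case, $\rho'$ is Galois invariant by uniqueness, and it
descends to a type of $\iota$. If instead $z$ is an $R$--point of $E$, define
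$\rho$ over $R$ by $\iota(t)(z)=z\rho(t)$. Then $\rho$ is \'etale locally
conjugate to $\rho'$, so it is a type of $\iota$.

Finally, let $\nu$ and $\nu'$ be two types of one cocharacter. They have the
same dominant representative, so they are \'etale locally conjugate over $R$.
Over a local ring, parabolic subgroups of the same type are conjugate under
$G(R)$, and the Levi factors of a parabolic subgroup are conjugate by its
$R$--points \cite[XXVI, 5.5 and 1.8]{SGA}. We may thus assume that $\nu$ and
$\nu'$ define the same parabolic subgroup $P$ and have the same centralizer $L$.
A local element conjugating $\nu$ to $\nu'$ normalizes $P$ and $L$, so it lies
in $L$. Hence $\nu=\nu'$.
\end{proof}

The following definition makes sense over any ring $R$.

\begin{definition}
{\rm A reduction $E_0\subset E$ to a Levi subgroup $H_0$ is a
\emph{Krull--Schmidt reduction} if, for every reduction $E_H\subset E$ to a Levi
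subgroup $H$, there are $\tau\in\Aut(E)$ and $g\in G(R)$ with
\begin{equation}\label{ks}
g^{-1}H_0g\subset H,\qquad\tau(E_0)g\subset E_H.
\end{equation}
We call $E_H$ \emph{indecomposable} if it has no reduction to a Levi subgroup
of $G$ properly contained in $H$.}
\end{definition}

\begin{theorem}\label{main}
Let $X$ be an algebraic stack such that $R=H^0(X,\cO_X)$ is henselian local. Let
$G$ be a reductive group scheme over $R$, and let $E$ be a principal $G$--bundle
over $X$. Assume that $G$ is quasi-split or that $E\to\Spec R$ has a section.
Let $\iota_0:T_0\hookrightarrow\Ad(E)$ be a maximal split torus and $\rho_0$ a
type of $\iota_0$. Set $H_0=Z_G(\rho_0)$ and $E_0=E(\iota_0,\rho_0)$.
\begin{enumerate}
\item The reduction $E_0$ is a Krull--Schmidt reduction of $E$.
\item The bundle $E$ has no reduction to a Levi subgroup properly contained in
$H_0$. For an indecomposable $E_H$, both inclusions in \eqref{ks} are
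equalities.
\item Let $H=Z_G(\nu)$ for a cocharacter $\nu$. Consider the finite set of
cocharacters $\eta$ of $T_0$ such that $\rho_0\circ\eta$ is $G(R)$--conjugate
to $\nu$. The map $\eta\mapsto E(\eta,\nu)$ induces a bijection from its orbits
under the normalizer of $T_0$ in $\Aut(E)$ to the $\Aut(E)$--orbits of
reductions of $E$ to $H$.
\end{enumerate}
\end{theorem}

\begin{proof}
Write a given Levi reduction as $E_H=E(\eta,\nu)$. By Theorem \ref{tori},
$\eta=\tau\eta_0\tau^{-1}$ for some $\tau\in\Aut(E)$ and some cocharacter
$\eta_0$ of $T_0$. Both $\nu$ and $\rho_0\circ\eta_0$ are types of $\eta_0$. By
Lemma \ref{types}, $\nu=g^{-1}(\rho_0\circ\eta_0)g$ for some $g\in G(R)$. We
have $H_0\subset Z_G(\rho_0\circ\eta_0)$ and
$E_0\subset E(\eta_0,\rho_0\circ\eta_0)$. So \eqref{ks} follows from
\eqref{transport}. This proves (1).

If moreover $H\subset H_0$, then $g^{-1}H_0g\subset H\subset H_0$. These groups
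are smooth with connected fibers, so they coincide by dimension. If $E_H$ is
indecomposable, then its reduction $\tau(E_0)g$ to the Levi subgroup
$g^{-1}H_0g$ must be $E_H$ itself. This proves (2).

The homomorphism $\rho_0$ is a closed embedding, being locally conjugate to
$\iota_0$. So the set in (3) injects into one Weyl group orbit in a geometric
fiber, and it is finite. The proof of (1) shows that the map in (3) is
surjective. For injectivity, suppose that $\tau\eta_1\tau^{-1}=\eta_2$ with
$\eta_1,\eta_2$ in this set. Then $T_0$ and $\tau T_0\tau^{-1}$ are maximal
split tori of the centralizer $\Ad(E(\eta_2,\nu))$ of $\eta_2$. Since $H$ is
reductive, Theorem \ref{tori} applies to this group. It gives
$\sigma\in\Aut(E)$, centralizing $\eta_2$, such that $\sigma\tau$ normalizes
$T_0$. As $\sigma\tau$ conjugates $\eta_1$ to $\eta_2$, this proves (3).
\end{proof}

\begin{example}\label{weyl}
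{\rm The element $g$ in \eqref{ks} is needed even when $H=H_0$. The two
orderings of the summands of $\cO\oplus\cO(1)$ over ${\mathbb P}^1$ give two
reductions to the diagonal torus of $\GL_2$. They are not isomorphic, so no
automorphism carries one to the other. The last assertion of
\cite[Theorem 4.1]{BP} should therefore be read up to right translation by the
normalizer of $H_0$. Part (3) above describes the ambiguity exactly.}
\end{example}

\begin{remark}
{\rm Let $R$ be henselian local, for example $\mathbb Z_p$ or
$\mathbb Z/p^n\mathbb Z$, and let $\Gamma\subset G(R)$ be any subgroup. Let
$\Gamma$ act trivially on $M=\Spec R$, and by left translations on the trivial
bundle. The split tori of the adjoint bundle over $[M/\Gamma]$ are the split
tori of $G$ centralizing $\Gamma$. Hence the minimal Levi subgroups of $G$
containing $\Gamma$ are conjugate under the centralizer of $\Gamma$ in $G(R)$.
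This holds for every reductive $G$ and every prime $p$.}
\end{remark}

\section{The conditions on the ring and on the structure group}

We finish by showing that the hypotheses are the right ones. For modules over
finite algebras, the connection between the Krull--Schmidt property and
henselian rings was studied by Evans \cite{Ev}. The following version uses only
representations on free modules.

\begin{proposition}\label{conv}
Let $R$ be a nonzero ring with no idempotents other than $0$ and $1$. Suppose
that, for every $n$ and every group $\Gamma$ acting trivially on $\Spec R$, each
$\Gamma$--equivariant $\GL_n$--bundle over $\Spec R$ has a Krull--Schmidt
reduction. Then $R$ is henselian local.
\end{proposition}

\begin{proof}
Suppose that \eqref{ks} holds for $E_H=E(\eta,\nu)$. Then $\tau^{-1}\eta\tau$
acts on $E_0$ through $g\nu g^{-1}$, which is a central cocharacter of $H_0$. So
any two cocharacters of $\Ad(E)$ that have types commute after one of them is
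conjugated by an element of $\Aut(E)$.

Let $A$ be a nonzero commutative $R$--algebra which is finite and free. Take
$c\in A$ and set $s=c(1-c)$. Let $\Lambda$ be the $A$--algebra with basis
$e,e',x,y$, where $e$ and $e'$ are orthogonal idempotents with sum $1$, and
$$
x=exe',\qquad y=e'ye,\qquad xy=se,\qquad yx=se'.
$$
Then $f=ce+x+y+(1-c)e'$ is an idempotent. Let $\Gamma=\GL_2(\Lambda)$ act from
the right on the free $R$--module $\Lambda^2$. As $\Gamma$ generates the ring of
$2\times2$ matrices over $\Lambda$, the ring of equivariant endomorphisms is
$\Lambda$. The cocharacters $1-e+te$ and $1-f+tf$ have types, because $\Spec R$
is connected. Hence some conjugate $f'$ of $f$ in $\Lambda$ commutes with $e$.

It follows that $f'=ae+a'e'$, where $a$ and $a'$ are idempotents of $A$. The
coefficient of $e$ defines a ring homomorphism $\Lambda\to A/(s)$, which takes
the same value on $f$ and $f'$. So $a\equiv c\pmod s$.

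Given distinct maximal ideals $\fm_1,\fm_2$ of $A$, choose $c\in\fm_1$ with
$1-c\in\fm_2$. We obtain an idempotent $a\in\fm_1$ with $1-a\in\fm_2$. For $A=R$
this shows that $R$ is local. Every $A$ as above is then semilocal, and its
maximal ideals are separated by idempotents, so it is a product of local rings.
This property characterizes henselian local rings \cite[Chapter I]{Ra}.
\end{proof}

A semisimple group over a local ring is \emph{anisotropic} if it has no
nontrivial cocharacter.

\begin{proposition}\label{groups}
Let $G$ be a reductive group scheme over a henselian local ring $R$. The
following are equivalent:
\begin{enumerate}
\item every principal $G$--bundle over every algebraic stack $X$ with
$H^0(X,\cO_X)=R$ has a Krull--Schmidt reduction;
\item the adjoint group of $G$ is a product $G_1\times G_2$, with $G_1$
quasi-split and $G_2$ anisotropic.
\end{enumerate}
\end{proposition}

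\begin{proof}
Assume (2), and let $G'\subset G$ be the semisimple normal subgroup
corresponding to $G_1$. The image of a cocharacter of $G$ in the adjoint group
lies in $G_1$, and a multiple of this image lifts to $G'$. So every Levi
subgroup of $G$ is $Z_G(\nu)$ for a cocharacter $\nu$ of $G'$. The cocharacters
of $\Ad(E)$ of type $\nu$ factor through the subgroup $E\times^GG'$, which
satisfies (a). Let $T_0$ be a maximal split torus of this subgroup.

In the proof of Lemma \ref{types}, choose the maximal torus and the positive
roots so that the positive roots of $G'$ are Galois stable. The other roots are
trivial on $T_0$. The dominant representative of $T_0\to\Ad(E)$ is therefore
Galois invariant, and it gives a type $\rho_0$. The proof of Theorem
\ref{main}(1) now applies, with Theorem \ref{tori} used for $E\times^GG'$.

Assume (1). Let $Y$ be the $R$--scheme of pairs consisting of a Borel subgroup
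of $G$ and a maximal torus in it. The action of $G$ on $Y$ is \'etale locally
transitive, and the stabilizer of a pair is its torus. So $X=[Y/G]$ has ring of
functions $R$. Let $E$ be the principal $G$--bundle $Y\to X$. The tori of all
the pairs are canonically identified with a single $R$--torus $C$. It carries a
root system with a Galois stable base $\Delta$, and a Weyl group $W$.

An automorphism of $E$ is an equivariant map $Y\to G$. Its value at a pair
centralizes the stabilizer of the pair, and so lies in the torus of the pair.
Thus $\Aut(E)=C(R)$. In the same way, the cocharacters of $\Ad(E)$ are the
Galois invariant cocharacters of $C$.

Let $L=Z_G(\nu)$ be a minimal Levi subgroup of $G$. The dominant representative
$\eta$ of $\nu$ in $C$ is Galois invariant. Let $\Phi_0$ be the set of roots
orthogonal to $\eta$; it has the Galois stable base $\Delta_0=\Delta\cap\Phi_0$.
For every Galois invariant $w\in W$, the cocharacter $w\eta$ has type $\nu$, so
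it gives a reduction to $L$. By the minimality of $L$, the inclusions \eqref{ks}
are equalities for all these reductions. The centralizers of the $w\eta$ are
therefore conjugate under $C(R)$, and hence equal. In other words,
$w\Phi_0=\Phi_0$.

Suppose that $\alpha\in\Delta_0$ is adjacent to $\beta\in\Delta\setminus\Delta_0$
in the Dynkin diagram. Let $O$ be the Galois orbit of $\beta$, and let $w$ be
the longest element of the Weyl group of $O$. It is Galois invariant, and
$wO=-O$. The products of $\alpha$ with the roots in $O$ are nonpositive and not
all zero, so $w\alpha\neq\alpha$. As $w\alpha-\alpha$ lies in the span of $O$,
we get $w\alpha\notin\Phi_0$, a contradiction.

So $\Delta_0$ is a Galois stable union of connected components of the diagram.
The adjoint group decomposes accordingly as $G_1\times G_2$, where $G_2$ has
diagram $\Delta_0$. The image of $\nu$ in $G_1$ is regular, so it defines a
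Borel subgroup of $G_1$. The group $G_2$ is the adjoint group of $L$, which is
anisotropic because $L$ is minimal.
\end{proof}

\end{document}
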